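\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\newtheorem{observation}{Observation}
\def\R{\mathbb{R}}
\def\Solve{\textsc{Solve}}
\def\eps{\varepsilon}

\begin{document}

\title{On Optimal Approximation Schemes for Disk Coverage and Related Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Let $P$ be a set of $n$ points and $S$ a set of $m$ disks in the plane, and let $N=n+m$. In the disk coverage problem, one wants to cover $P$ with as few disks of $S$ as possible. The fastest approximation scheme known for this NP-hard problem takes $N^{O(1/\eps^2)}$ time, even for unit disks, and lowering the exponent has been an open problem. We give a deterministic $(1+\eps)$-approximation algorithm of $N^{O(1/\eps)}$ time for disks of arbitrary radii. We also prove that, under the Gap Exponential Time Hypothesis, this exponent is optimal up to a constant factor, already for unit disks. The same upper and lower bounds hold for hitting sets of disks, for coverage and hitting sets of half-spaces in $\R^3$, and for dominating sets in disk graphs.
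\end{abstract}

\keywords{disk coverage, hitting set, half-spaces, approximation schemes, local search, Gap-ETH}

\section{Introduction}
\label{sec:intro}

Let $P$ be a set of $n$ points and $S$ a set of $m$ disks in the plane, and write $N=n+m$. In the {\em disk coverage} problem, the task is to cover $P$ with as few disks of $S$ as possible. Already the {\em unit-disk case}, in which the radii are equal, is NP-hard~\cite{FG}.

Some restricted versions can be solved exactly. In the {\em line-separable} unit-disk version, a line has the points on one side and the disk centers on the other. This version was introduced as a subroutine for approximating the unrestricted unit-disk problem~\cite{AEMN,CKL,Claude}, and Liu and Wang~\cite{LW} solved it in $O(N\log N)$ time. They also studied coverage by half-planes, for which Wang and Xue~\cite{WX} later obtained $N^{4/3}\log^{O(1)}N$ time. For arbitrary disks, Marx and Pilipczuk~\cite{MP} find an optimal solution in $N^{O(\sqrt k)}$ time, where $k$ is its size.

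The question behind much of this work is how much time a good approximation of the unrestricted problem costs. Constant ratios are attainable in near-linear time~\cite{AP,CH}. Mustafa and Ray~\cite{MR} reached ratio $1+\eps$ by {\em local search}, a technique that Chan and Har-Peled~\cite{CHP} developed independently for packing problems. The algorithm tries all exchanges of $O(1/\eps^2)$ elements and so takes $N^{O(1/\eps^2)}$ time. It also applies to half-spaces in $\R^3$, and Gibson and Pirwani~\cite{GP} extended it to dominating sets in disk graphs. See~\cite{BCM} for a recent overview.

On the negative side, Marx~\cite{Marx} showed that, under the Exponential Time Hypothesis, approximation schemes for problems on unit-disk graphs cannot have exponent $(1/\eps)^{1-\delta}$ for any $\delta>0$. This leaves a quadratic gap in the exponent. Jartoux and Mustafa~\cite{JM} singled out an exponent $o(1/\eps^2)$ as the main remaining question. They also proved that a better analysis of local search cannot provide it, because exchanges of $\Omega(1/\eps^2)$ elements are really needed. As far as we know, the question has remained open even for unit disks.

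\subsection{Our result}

We close the gap. In Section~\ref{sec:scheme}, we give a deterministic $(1+\eps)$-approximation algorithm of $N^{O(1/\eps)}$ time for disk coverage with arbitrary radii. It also solves the {\em disk hitting set} problem, which asks for the fewest points of a given set that together meet all given disks. Throughout the paper, problems are unweighted and $0<\eps\le 1$.

Our algorithm is still a local search with exchanges of size $\Theta(1/\eps^2)$, but it does not enumerate them. The main step is to prove that, if the current solution is far from optimal, then some improving exchange removes exactly the chosen disks whose centers lie in a polygonal region with $O(1/\eps)$ edges. There are only $N^{O(1/\eps)}$ such sets of disks. Once the removed set is known, finding its replacement is a coverage problem with optimum $k=O(1/\eps^2)$, which can be solved exactly in $N^{O(\sqrt k)}=N^{O(1/\eps)}$ time.

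\paragraph{\bf Half-spaces.}
In Section~\ref{sec:half}, we obtain the same running time for the coverage and hitting set problems for half-spaces in $\R^3$. The previous bound was $N^{O(1/\eps^2)}$~\cite{MR}.

\paragraph{\bf Dominating sets.}
In Section~\ref{sec:graph}, we extend the scheme to balls in edge-weighted planar graphs. This yields an $N^{O(1/\eps)}$ time scheme for minimum dominating set in the intersection graph of $N$ given disks, improving on the $N^{O(1/\eps^2)}$ time of~\cite{GP}.

\paragraph{\bf The lower bound.}
In Section~\ref{sec:lower}, we prove under the Gap Exponential Time Hypothesis (Gap-ETH) that ratio $1+\eps$ requires $N^{\Omega(1/\eps)}$ time for unit disks. The bound carries over to all the problems above, so each of our exponents is optimal up to a constant factor.

\paragraph{\bf Remark.}
Several ingredients come from earlier work. Analyzing local search through Frederickson's planar divisions~\cite{Fred} is due to~\cite{CHP,MR}. Our exact subroutine is a version of the Voronoi separator recursion of~\cite{MP}; we prove it in the form we need. Enumerating separators of low complexity underlies the quasi-polynomial schemes of~\cite{AW,MRR}, and Cohen-Addad~\cite{CA} sped up the improvement step of a local search for $k$-means by different means. Our lower bound adapts the grid gadgets of~\cite{Marx}. The new ingredient is the short description of the removed set (Lemma~\ref{lem:exchange}), which allows local search and the exact algorithm to be combined.

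\section{Preliminaries}
\label{sec:pre}

All input numbers are rational, and running times omit a factor polynomial in their bit length. Disks, half-spaces and triangles are closed. We make no general position assumption.

It is convenient to treat a slightly more general problem, which we call {\em bilinear coverage}. The elements of $S$ are {\em sites} and those of $P$ are {\em demands}. A site $s$ has a position $x_s\in\R^2$ and a height $h_s$. A demand $p$ has a position $u_p\in\R^2$ and a threshold $\theta_p$. We say that $s$ {\em covers} $p$ if
\begin{equation}\label{eq:cover}
h_s+\langle x_s,u_p\rangle\le\theta_p .
\end{equation}
For disk coverage, a disk with center $c$ and radius $\rho$ becomes a site with $x_s=c$ and $h_s=|c|^2-\rho^2$, and a point $p$ becomes a demand with $u_p=-2p$ and $\theta_p=-|p|^2$. For the disk hitting set problem, a point $s$ becomes a site with $x_s=s$ and $h_s=|s|^2$, and a disk becomes a demand with $u_p=-2c$ and $\theta_p=\rho^2-|c|^2$.

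A set of sites {\em covers} $Q\subseteq P$ if each demand of $Q$ is covered by one of its members. A set that covers $P$ is a {\em feasible solution}, and a smallest one is an {\em optimal solution}. We assume that $P\neq\emptyset$ and that $S$ is feasible.

\paragraph{\bf Simple sets.}
The {\em shadow} of a non-vertical segment is the open region vertically below it. A subset of $S$, or of $P$, is {\em basic} if it consists of all elements whose positions lie in one shadow. In particular, $S$ and $P$ are basic. A shadow is the intersection of a vertical strip and a half-plane, so there are $O(N^4)$ basic sets and they can be listed in polynomial time.

\begin{definition}
A subset of $S$, or of $P$, is {\em $t$-simple} if it is the symmetric difference of at most $t$ basic subsets.
\end{definition}

For $t\ge1$, all $t$-simple sets can be listed in $N^{O(t)}$ time.

Consider a triangulation of a triangle $B$. For a set $U$ of its triangles, let $\partial U$ be the set of edges shared by a triangle in $U$ and a triangle not in $U$.

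\begin{observation}\label{obs:frontier}
A point that belongs both to a triangle in $U$ and to a triangle not in $U$ lies on an edge of $\partial U$.
\end{observation}

Indeed, either the point lies on an edge common to the two triangles, or it is a common vertex. In the second case we meet an edge of $\partial U$ while rotating around the vertex from one triangle to the other.

\begin{lemma}\label{lem:assign}
Let $X$ be $S$ or $P$, and consider a triangulation of a triangle $B$ whose interior contains the positions of all elements of $X$. Each element can be assigned to a triangle containing its position so that the following holds. For every set $U$ of triangles, the set $X(U)$ of elements assigned to triangles of $U$ is $(2|\partial U|+3)$-simple.
\end{lemma}
\begin{proof}
Shift all positions by a common vector $\eta$. Choose $\eta$ so short that the shifted positions stay in $B$ and every triangle containing a shifted position also contains the original one. Choose it generically, so that no shifted position lies on an edge or on a vertical line through a vertex. Assign each element to the triangle containing its shifted position.

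The boundary of the union of $U$ consists of the edges of $\partial U$ and some maximal segments on the sides of $B$. By Observation~\ref{obs:frontier}, an endpoint of such a maximal segment is a corner of $B$ or an endpoint of an edge of $\partial U$. Hence there are at most $|\partial U|+3$ maximal segments, and at most $2|\partial U|+3$ boundary segments in total. A shifted position is in the union of $U$ if and only if its upward vertical ray crosses an odd number of boundary segments. Thus $X(U)$ is the symmetric difference of the basic sets defined by the non-vertical boundary segments, translated by $-\eta$. \qed
\end{proof}

\paragraph{\bf Planar partitions.}
We use the following theorem of Frederickson~\cite{Fred}. Let $G$ be a planar graph with $M$ vertices, and let $r\le M$ exceed a suitable constant. Then the vertices and edges of $G$ can be covered by $O(M/r)$ subgraphs, called regions, such that each region has at most $r$ vertices and shares only $O(\sqrt r)$ of them with other regions.

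\begin{lemma}\label{lem:partition}
Let $G$ be a planar multigraph with $M$ vertices and maximum degree at most three, and let $r\ge1$ be an integer. The vertices can be partitioned into $O(\lceil M/r\rceil)$ parts of size at most $r$, such that $O(\sqrt r)$ edges leave each part and $O(M/\sqrt r)$ edges join different parts in total.
\end{lemma}
\begin{proof}
If $r\ge M$, use one part. If $r$ is bounded by a constant, use singletons. Otherwise, apply Frederickson's theorem to the underlying simple graph and put each vertex into one of its regions. An edge leaving a part is incident to a shared vertex of the corresponding region. Since degrees are at most three, the bounds follow. \qed
\end{proof}

We will apply Lemma~\ref{lem:partition} to dual graphs of triangulations. A part is then a set $U$ of triangles, and the edges leaving it correspond to $\partial U$.

\section{The approximation scheme}
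\label{sec:scheme}

In this section, we solve the bilinear coverage problem. Let $C$ be an integer constant large enough for Lemmas~\ref{lem:exchange} and~\ref{lem:split} below.

We use a subroutine $\Solve(Q,k)$, where $Q\subseteq P$ and $k\ge1$ is an integer. It either fails or returns a set of sites that covers $Q$. Whenever $Q$ can be covered by at most $k$ sites, it returns a smallest cover of $Q$.

\paragraph{\bf Algorithm description.}
Let $t=\lceil 2C/\eps\rceil$.

\begin{enumerate}
\item Start with the feasible solution $L=S$.
\item For each $Ct$-simple set $X\subseteq S$, let $Q$ be the set of demands not covered by $L\setminus X$, and call $\Solve(Q,Ct^2)$. If the call returns a set $A$ with $|A|<|L\cap X|$, replace $L$ by $(L\setminus X)\cup A$ and restart this step.
\item When no set $X$ leads to a replacement, output $L$.
\end{enumerate}

Section~\ref{sec:correct} proves the approximation ratio, and Section~\ref{sec:implement} implements $\Solve$ and bounds the running time. Together they give our main result.

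\begin{theorem}\label{theo:main}
A $(1+\eps)$-approximation for the bilinear coverage problem can be computed deterministically in $N^{O(1/\eps)}$ time. In particular, this holds for the disk coverage and disk hitting set problems with arbitrary radii.
\end{theorem}

\subsection{Algorithm correctness}
\label{sec:correct}

The set $L$ is feasible throughout. The next lemma compares it with an optimal solution. The triangulation in its proof depends on that optimal solution and is never computed.

\begin{lemma}\label{lem:exchange}
Let $L$ be a feasible solution, $S^*$ an optimal solution, and $t\ge1$ an integer. There are a partition $X_1,\ldots,X_g$ of $S$ and sets $Z_1,\ldots,Z_g\subseteq S$ with the following properties.
\begin{enumerate}
\item[(a)] Each $X_i$ is $Ct$-simple.
\item[(b)] $|S^*\cap X_i|+|Z_i|\le Ct^2$ for each $i$.
\item[(c)] $\sum_i|Z_i|\le C|L|/t$.
\item[(d)] For each $i$, the set $(L\setminus X_i)\cup(S^*\cap X_i)\cup Z_i$ is feasible.
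\end{enumerate}
\end{lemma}
\begin{proof}
Take a triangle $B$ whose interior contains all site positions. At each corner of $B$, place a dummy site whose height is so large that it covers no demand. Let $Y$ consist of $L\cup S^*$ and the three dummy sites.

\paragraph{\bf The triangulation.}
Let $\varphi:B\to\R$ be the convex function whose graph is the lower convex hull of the points $(x_s,h_s)$, $s\in Y$. Project the faces of this hull onto $B$ and triangulate them without adding vertices. The resulting triangulation has at most $2|Y|=O(|L|)$ triangles, and $\varphi$ is affine on each of them. We have $\varphi(x_s)\le h_s$ for all $s\in Y$. Each vertex is the position of some $s\in Y$ with $\varphi(x_s)=h_s$, and we identify the vertex with one such site.

For a demand $p$, define the convex set
\[
K_p=\{x\in B \mid \varphi(x)+\langle x,u_p\rangle\le\theta_p\}.
\]
It has two properties.
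\begin{enumerate}
\item[(I)] If $s\in Y$ covers $p$, then $x_s\in K_p$. This follows from~\eqref{eq:cover} and $\varphi(x_s)\le h_s$.
\item[(II)] If $K_p$ meets an edge or a triangle, then one of its vertices covers $p$. Indeed, the function defining $K_p$ is affine there and attains its minimum at a vertex $s$, where its value is $h_s+\langle x_s,u_p\rangle$. Since this vertex covers $p$, it is not a dummy.
\end{enumerate}

Assign the sites of $S$ to triangles by Lemma~\ref{lem:assign}. Each triangle receives at most three sites of $S^*$. To see this, note that by (I) and (II), every demand covered by one of these sites is also covered by a non-dummy vertex of the triangle. If there were four or more such sites, replacing them by those vertices would give a smaller feasible solution.

\paragraph{\bf The partition.}
Apply Lemma~\ref{lem:partition} to the dual graph with $r=t^2$, and let $U_1,\ldots,U_g$ be the parts. Put $X_i=S(U_i)$, and let $Z_i$ be the set of non-dummy endpoints of the edges of $\partial U_i$.

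Since $|\partial U_i|=O(t)$, Lemma~\ref{lem:assign} gives (a). We have $|S^*\cap X_i|\le3t^2$ and $|Z_i|\le2|\partial U_i|$, which gives (b). Property (c) follows from $\sum_i|\partial U_i|=O(|L|/t)$.

For (d), let $p$ be a demand covered neither by $L\setminus X_i$ nor by $S^*\cap X_i$. Both $L$ and $S^*$ are feasible, so $p$ is covered by a site $s\in L\cap X_i$ and by a site $s'\in S^*\setminus X_i$. By (I) and convexity, the segment from $x_s$ to $x_{s'}$ lies in $K_p$. It starts in the union of $U_i$ and ends in the union of the other triangles. These two unions are closed and cover $B$, so some point of the segment belongs to both. By Observation~\ref{obs:frontier}, $K_p$ meets an edge of $\partial U_i$. By (II), a site of $Z_i$ covers $p$. \qed
\end{proof}

\begin{lemma}\label{lem:ratio}
The output $L$ satisfies $|L|\le(1+\eps)|S^*|$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:exchange} to $L$. By (a), each $X_i$ was examined in the last execution of Step~2. By (d), the corresponding set $Q$ is covered by $(S^*\cap X_i)\cup Z_i$. By (b), the call to $\Solve$ therefore returned a set of at most $|S^*\cap X_i|+|Z_i|$ sites. No replacement was made, so
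\[
|L\cap X_i|\le|S^*\cap X_i|+|Z_i|.
\]
Summing over $i$ and using (c), we get $|L|\le|S^*|+C|L|/t\le|S^*|+\eps|L|/2$. Hence $|L|\le|S^*|/(1-\eps/2)\le(1+\eps)|S^*|$. \qed
\end{proof}

\subsection{Algorithm implementation}
\label{sec:implement}

We implement $\Solve$ by divide and conquer, in the manner of~\cite{MP}. This time we triangulate the plane of the demand positions.

\begin{lemma}\label{lem:split}
Let $k\ge6$, and let $A$ be a set of at most $k$ sites that covers $Q\subseteq P$. There are a set $Z\subseteq A$ with $|Z|\le C\sqrt k$, a partition of $P$ into $C\sqrt k$-simple sets $P_1,\ldots,P_g$ with $g\le C$, and pairwise disjoint sets $A_1,\ldots,A_g\subseteq A\setminus Z$, such that $|A_i|\le k/2$ and $Z\cup A_i$ covers $Q\cap P_i$ for each $i$.
\end{lemma}
\begin{proof}
If $|A|\le2$, take $Z=A$, $P_1=P$ and $A_1=\emptyset$. Otherwise, let $B$ be a triangle whose interior contains all demand positions. Consider the lower envelope over $B$ of the affine functions $f_s(u)=h_s+\langle x_s,u\rangle$, $s\in A$. It subdivides $B$ into at most $k$ convex cells with $O(k)$ edges in total. For each cell, choose as its {\em owner} a site whose function attains the minimum on the whole cell. Different cells have different owners.

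Triangulate each cell by joining an interior point to its vertices, and let the triangles inherit the owner. There are $O(k)$ triangles, and those with a common owner are connected in the dual graph. Assign the demands to triangles by Lemma~\ref{lem:assign}. Every $p\in Q$ is covered by the owner of its triangle, since $\min_{s\in A}f_s(u_p)\le\theta_p$.

Apply Lemma~\ref{lem:partition} with $r=\lfloor k/2\rfloor$. We obtain $O(1)$ parts $U_i$, each with $|\partial U_i|=O(\sqrt k)$. Let $P_i=P(U_i)$. Let $Z$ be the set of owners of the triangles that have an edge in some $\partial U_i$. Let $A_i$ be the set of owners of the triangles in $U_i$, excluding those in $Z$. A site that owns triangles in two different parts belongs to $Z$, by connectivity. Thus the sets $A_i$ are disjoint. Finally, $|A_i|\le|U_i|\le k/2$, and each demand of $Q\cap P_i$ is covered by the owner of its triangle, which is in $Z\cup A_i$. \qed
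\end{proof}

\begin{lemma}\label{lem:solve}
$\Solve(Q,k)$ can be implemented in $N^{O(\sqrt k)}$ time.
\end{lemma}
\begin{proof}
If $k<6$, try all sets of at most $k$ sites. Otherwise, enumerate all sets $Z\subseteq S$ of size at most $C\sqrt k$ and all partitions of $P$ into at most $C$ sets $P_i$ that are $C\sqrt k$-simple. For each choice, let $Q_i$ be the set of demands of $Q\cap P_i$ not covered by $Z$, and call $\Solve(Q_i,\lfloor k/2\rfloor)$ for every $i$. If all these calls succeed, the union of $Z$ and their answers covers $Q$ and becomes a candidate. Return a smallest candidate, or fail if there is none.

Suppose that a smallest cover $A$ of $Q$ has at most $k$ sites, and consider the choice provided by Lemma~\ref{lem:split}. Then $A_i$ covers $Q_i$, so by induction the $i$-th call returns at most $|A_i|$ sites. The resulting candidate has at most $|Z|+\sum_i|A_i|\le|A|$ sites, as required.

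The running time satisfies $T(k)\le N^{O(\sqrt k)}\,T(\lfloor k/2\rfloor)$. The exponents form a geometric series, and therefore $T(k)=N^{O(\sqrt k)}$. \qed
\end{proof}

Each replacement decreases $|L|$, so Step~2 is executed at most $m$ times. One execution makes $N^{O(t)}$ calls, and each call takes $N^{O(t)}$ time by Lemma~\ref{lem:solve}. The total is $N^{O(1/\eps)}$. With Lemma~\ref{lem:ratio}, this establishes Theorem~\ref{theo:main}.

\section{Related problems}
\label{sec:related}

\subsection{Half-spaces in three dimensions}
\label{sec:half}

We first consider the hitting set problem, where $S$ is a set of points and $P$ is a set of half-spaces in $\R^3$. We try all sets of at most $2/\eps$ points. If one of them is feasible, we obtain an optimal solution. So assume that the optimum exceeds $2/\eps$.

Let $o$ be a vertex of the convex hull of $S$. Choose affine coordinates in which $o$ is the origin and every other point $s=(s_1,s_2,s_3)$ of $S$ has $s_3>0$. Put $o$ into the solution and discard the half-spaces containing it. Each remaining half-space has the form $\{y\mid\langle a,y\rangle\ge1\}$. It contains a point $s\ne o$ of $S$ if and only if
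\[
\frac1{s_3}-a_1\frac{s_1}{s_3}-a_2\frac{s_2}{s_3}\le a_3 .
\]
This condition has the form~\eqref{eq:cover}, and the optimum of the new instance is at most that of the original one. Apply Theorem~\ref{theo:main} with $\eps/2$. The extra point $o$ costs less than $\eps/2$ times the original optimum, so the overall ratio is at most $1+\eps$.

We next consider covering points by half-spaces. If the half-spaces cover all of $\R^3$, then at most four of them do, by Helly's theorem applied to their complements. In that case we find an optimal solution by brute force. Otherwise, we find a point outside all half-spaces by linear programming and make it the origin. Each half-space is then $\{y\mid\langle a,y\rangle\ge1\}$ for some $a$. It contains an input point $p$ exactly when the point $a$ lies in $\{y\mid\langle p,y\rangle\ge1\}$. We have thus obtained a hitting set instance of the same size.

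\begin{theorem}\label{theo:half}
For $N$ points and half-spaces in $\R^3$, a $(1+\eps)$-approximation for the coverage problem or the hitting set problem can be computed in $N^{O(1/\eps)}$ time.
\end{theorem}

\subsection{Balls in planar graphs and dominating sets}
\label{sec:graph}

In the {\em planar ball coverage} problem, we are given a connected planar graph $G$ with positive edge lengths and shortest-path distance $d$. Every site or demand $z$ has a vertex $v_z$ and a radius $\rho_z\ge0$. A site $s$ covers a demand $p$ if $d(v_s,v_p)\le\rho_s+\rho_p$. Here $N$ also counts the vertices of $G$.

The algorithm of Section~\ref{sec:scheme} needs only a polynomial-time list of basic sets for which Lemmas~\ref{lem:exchange} and~\ref{lem:split} hold. We now provide such a list.

By adding very long edges, and new vertices if there are fewer than three, we make $G$ a plane triangulation without changing any existing distance. While there are sites $s\ne s'$ with $d(v_s,v_{s'})\le\rho_{s'}-\rho_s$, we delete $s$. This preserves the optimum, because $s'$ covers every demand that $s$ covers. For each remaining site $s$, we fix a shortest-path tree $T_s$ of $G$ rooted at $v_s$. A {\em root path} is a path in some $T_s$ that starts at $v_s$.

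\paragraph{\bf The basic sets.}
Fix a face $F_0$ of $G$. For each site or demand $z$, fix a face $F_z$ incident to $v_z$ and a path from $F_0$ to $F_z$ in the dual graph. For a set $\Gamma$ of edges, let $S[\Gamma]$ be the set of sites whose dual paths cross $\Gamma$ an odd number of times. The basic subsets of $S$ are $S$ itself and the sets $S[\Gamma]$ where $\Gamma$ is a single edge or a root path. Basic subsets of $P$ are defined in the same way. There are $O(N^2)$ basic sets.

For a set $U$ of faces of a plane multigraph, we again write $\partial U$ for the set of edges with exactly one side in $U$.

\begin{lemma}\label{lem:graph}
Let $Y\subseteq S$ with $|Y|\ge3$. There is a connected plane multigraph $J$ on the vertex set $Y$ with $2|Y|-4$ faces, all of length three, together with an assignment of all sites and demands to its faces, such that the following hold.
\begin{enumerate}
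\item[(i)] Each site of $Y$ is a vertex of its face. Each demand covered by $Y$ is covered by a vertex of its face.
\item[(ii)] Any two sites of $Y$ that cover a demand $p$ are joined in $J$ by a path of sites that cover $p$.
\item[(iii)] For every set $U$ of faces, the sets $S(U)$ and $P(U)$ of sites and demands assigned to $U$ are $(3|\partial U|+1)$-simple.
\end{enumerate}
\end{lemma}
\begin{proof}
The {\em owner} of a vertex $x$ of $G$ is the site $s\in Y$ minimizing $d(x,v_s)-\rho_s$, with ties broken by a fixed order of the sites. Because of the deletions above, each $s\in Y$ owns $v_s$. If $s$ owns $x$, then it owns every vertex $y$ on a shortest path from $v_s$ to $x$: by the triangle inequality, a site preferred to $s$ at $y$ would also be preferred at $x$. So the vertices owned by $s$ span a subtree of $T_s$ containing the root. These subtrees form a spanning forest $\Phi$ of $G$.

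Contract each tree of $\Phi$ to its site, keeping loops and parallel edges. Every face now has length at most three. As long as there is a face of length one or two, delete one of its edges. Since the graph is connected and has at least three vertices, the deleted edge is a loop or has a parallel copy. Its deletion merges two faces into one of length at most three and preserves all adjacencies between distinct sites. Let $J$ be the final graph. Euler's formula gives the number of its faces. Assign each site or demand $z$ to the face of $J$ containing $F_z$.

The face of $z$ is incident to the owner of $v_z$. Moreover, if some site of $Y$ covers a demand $p$, then the owner of $v_p$ does. This proves (i).

For (ii), let $s\in Y$ cover $p$, let $x$ lie on a shortest path from $v_s$ to $v_p$, and let $s'$ own $x$. Then
\[
d(v_p,v_{s'})-\rho_{s'}\le d(v_p,x)+d(x,v_{s'})-\rho_{s'}\le d(v_p,x)+d(x,v_s)-\rho_s\le\rho_p ,
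\]
so $s'$ covers $p$. The owners along the path therefore connect $s$ in $J$ to the owner of $v_p$ through sites that cover $p$.

For (iii), let $W$ be the set of faces of $G$ contained in faces of $U$. The edge set $\partial W$ has even degree at every vertex of $G$. A deleted edge has the same face of $J$ on both sides, so $\partial W$ consists of $\partial U$ and some edges of $\Phi$. For each edge of $\partial U$, take that edge and the two paths in $\Phi$ from its endpoints to their roots. Let $\Gamma$ be the symmetric difference of these $3|\partial U|$ edges and root paths. The symmetric difference of $\Gamma$ and $\partial W$ is contained in $\Phi$ and can have odd degree only at roots. A nonempty set of edges in a tree has at least two leaves, while each tree has only one root. Hence $\partial W=\Gamma$.

The map $\Gamma\mapsto S[\Gamma]$ respects symmetric differences, so $S[\partial W]$ is $3|\partial U|$-simple. Finally, $S(U)$ equals $S[\partial W]$ if $F_0\notin W$, and it equals the complement of $S[\partial W]$ otherwise. The same argument applies to $P(U)$. \qed
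\end{proof}

For a set $U$ of faces of $J$, let $Z(U)$ be the set of endpoints of the edges of $\partial U$. If a vertex is not in $Z(U)$, then either all or none of its incident faces are in $U$. We use this to verify the two required lemmas.

\paragraph{\bf Lemma~\ref{lem:exchange} for planar graphs.}
Let $Y=L\cup S^*$. If $|Y|\le2$, take $X_1=S$ and $Z_1=\emptyset$. Otherwise, partition the faces of $J$ by Lemma~\ref{lem:partition} with $r=t^2$, and put $X_i=S(U_i)$ and $Z_i=Z(U_i)$. Property (a) follows from (iii). By (i), $|S^*\cap X_i|\le3t^2$, so (b) and (c) follow as before. For (d), we must again consider a demand $p$ covered by some $s\in L\cap X_i$ and some $s'\in S^*\setminus X_i$. By (i), $s$ is incident to a face in $U_i$ and $s'$ is incident to a face outside $U_i$. Adjacent vertices share a face, so every path from $s$ to $s'$ contains a vertex of $Z_i$. By (ii), $Z_i$ covers $p$.

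\paragraph{\bf Lemma~\ref{lem:split} for planar graphs.}
The case $|A|\le2$ is unchanged. Otherwise, let $Y=A$ and partition the faces of $J$ with $r=\lfloor k/6\rfloor$. Put $P_i=P(U_i)$ and $Z=\bigcup_iZ(U_i)$. Let $A_i$ consist of the vertices of faces in $U_i$ that are not in $Z$. These sets are disjoint and have at most $3r\le k/2$ elements each. There are $O(1)$ parts and $|Z|=O(\sqrt k)$. The remaining claims follow from (i) and (iii).

\paragraph{\bf Disk graphs.}
A {\em dominating set} for a family of disks is a subfamily that intersects every disk of the family. Following~\cite{MP}, draw the segments between all pairs of centers, and place vertices at the centers and the crossings. With Euclidean edge lengths, this is a connected planar graph of polynomial size in which distances between centers are Euclidean. Let every disk be both a site and a demand, with its own center and radius. The feasible solutions are then exactly the dominating sets.

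To make the lengths rational, round each of them down to a positive rational number. Intersecting disks still cover each other. The distance between two disjoint disks is at least inverse exponential in a polynomial of the input length. Hence polynomially many bits suffice to ensure that disjoint disks do not cover each other.

\begin{theorem}\label{theo:graph}
A $(1+\eps)$-approximation for planar ball coverage can be computed in $N^{O(1/\eps)}$ time. The same holds for minimum dominating set in the intersection graph of $N$ given disks.
\end{theorem}

\section{A lower bound for the unit-disk case}
\label{sec:lower}

We use Gap-ETH~\cite{Dinur,MRag} in the following form. There are constants $\gamma,\lambda>0$ such that no algorithm of $O(2^{\lambda\mu})$ time can distinguish satisfiable 3CNF formulas with $\mu$ clauses from those in which every assignment violates at least $\gamma\mu$ clauses.

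Fix an integer $k\ge2$ and a formula with $\mu\ge k$ clauses. Divide the clauses into $k$ groups of at most $\lceil\mu/k\rceil$ clauses each. A {\em value} of a group is an assignment to its variables that satisfies all its clauses. Number the values of each group by distinct integers in $\{1,\ldots,D\}$, where $D=8^{\lceil\mu/k\rceil}$. Values of two groups are {\em consistent} if they agree on the common variables. Put $\delta=1/(10D^2)$.

\paragraph{\bf The loops.}
For $1\le i\le k$, {\em loop} $i$ is the boundary of the square $[i,i+k]^2$, oriented counterclockwise. The integer points on the loops are {\em nodes}, and the unit segments between consecutive nodes of a loop are its {\em links}. Loops $i<j$ meet only at $(j,i+k)$ and $(i+k,j)$, where they cross at right angles. No node lies on three loops. Let $K\le4k^2$ be the number of nodes.

For a node $g$ on loop $i$, let $w_i(g)$ be the unit direction of the loop at $g$. If $g$ is a corner of the loop, let $w_i(g)$ instead be the sum of the incoming and outgoing unit directions.

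\paragraph{\bf The disks and the points.}
All disks have radius one.
\begin{itemize}
\item If a node $g$ lies only on loop $i$, it gets a disk centered at $2g+\delta a\,w_i(g)$ for each value $a$ of group $i$.
\item If $g$ lies on loops $i$ and $j$, it gets a disk centered at $2g+\delta a\,w_i(g)+\delta b\,w_j(g)$ for each consistent pair of values $a$ of group $i$ and $b$ of group $j$.
\item For each node $g$, we create the point $2g$.
\item For each link from $g$ to $g+e$, we create the points $q_z=2g+(1+\delta(z+\frac12))e$, for $z=0,\ldots,D$.
\end{itemize}
The instance has size $N=O(k^2D^2)$, and its coordinates have $O(\log N)$ bits.

All displacements involving $\delta$ are shorter than $1/5$. Consequently, the point $2g$ is covered by every disk of node $g$ and by no other disk. The points of a link can be covered only by disks of its two nodes.

\begin{observation}\label{obs:link}
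Consider a link of loop $i$ from $g$ to $g+e$. Take a disk of $g$ and a disk of $g+e$, whose values for group $i$ are $a$ and $a'$, respectively. These two disks cover all points of the link if and only if $a'\le a$.
\end{observation}
\begin{proof}
The center of the first disk is displaced from $2g$ by $\delta a$ in direction $e$, and by some $\xi$ with $|\xi|\le\delta D$ in the perpendicular direction. Its squared distance to $q_z$ is
\[
\bigl(1+\delta(z+\tfrac12-a)\bigr)^2+\xi^2 .
\]
This exceeds one if $z\ge a$. If $z<a$, it is at most $(1-\delta/2)^2+\delta/10<1$. So the first disk covers exactly the points with $z<a$. By the same computation, the second covers exactly those with $z\ge a'$. \qed
\end{proof}

\begin{lemma}\label{lem:gap}
If the formula is satisfiable, then the points can be covered by $K$ disks. If they can be covered by at most $K+\gamma k/8$ disks, then some assignment violates at most $\gamma\mu/2$ clauses.
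\end{lemma}
\begin{proof}
A satisfying assignment determines pairwise consistent values of the groups, and hence one disk at each node. These disks cover all points by Observation~\ref{obs:link}.

Conversely, consider a cover with at most $K+\gamma k/8$ disks. It uses at least one disk of each node, so at most $\gamma k/8$ nodes contribute more than one. Call a loop {\em clean} if it contains none of these nodes. At most $\gamma k/4$ loops are not clean.

By Observation~\ref{obs:link}, the value of group $i$ never increases along a clean loop $i$. Since the loop is closed, the value is constant. Any two clean loops share a node, and the single disk chosen there shows that their values are consistent. The values of all clean loops therefore extend to one assignment. It violates at most $(\gamma k/4)\lceil\mu/k\rceil\le\gamma\mu/2$ clauses. \qed
\end{proof}

\begin{theorem}\label{theo:lower}
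Assume Gap-ETH. There is a constant $\beta>0$ such that, for every sufficiently small fixed $\eps>0$, no algorithm computes a $(1+\eps)$-approximation for unit-disk coverage in $O(N^{\beta/\eps})$ time.
\end{theorem}
\begin{proof}
Let $\beta=\lambda\gamma/384$ and $k=\lfloor\gamma/(32\eps)\rfloor$. For small $\eps$, we have $k\ge2$ and $k\eps\ge\gamma/64$. Suppose that such an algorithm exists. Given a formula, build the instance above. If it has no feasible solution, the formula is unsatisfiable. Otherwise, run the algorithm. Since $\eps K\le4\eps k^2\le\gamma k/8$, Lemma~\ref{lem:gap} shows that comparing the output size with $K+\gamma k/8$ distinguishes the two cases of Gap-ETH.

As $k$ is a constant, $N=O(2^{6\mu/k})$. The algorithm thus takes $O(2^{6\beta\mu/(k\eps)})=O(2^{\lambda\mu})$ time. The construction takes $2^{O(\mu/k)}\mu^{O(1)}$ time, which is also $O(2^{\lambda\mu})$ when $\eps$ is small enough. This contradicts Gap-ETH. \qed
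\end{proof}

In particular, Gap-ETH excludes running time $f(\eps)N^{o(1/\eps)}$ for every function $f$.

The lower bound extends to the other problems of this paper, possibly with a smaller $\beta$. Exchanging points and centers turns unit-disk coverage into unit-disk hitting set. Lifting to the paraboloid turns both into the corresponding problems for half-spaces in $\R^3$. For dominating sets, replace each point of a feasible instance above by a sufficiently small disk. A cover dominates all disks, since the unit disks of one node intersect each other. Conversely, a small disk in a dominating set can be replaced by a unit disk covering its point. The two optima are therefore equal. Finally, the reduction in Section~\ref{sec:graph} transfers the bound to planar ball coverage.

\end{document}
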